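\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Wr}{Wr}
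\DeclareMathOperator{\var}{var}

\title{Transversality to positive tuples of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tuple of flags in a real flag variety $G/P_\Theta$ is \emph{positive} if one can pass from each flag to the next using the positive semigroup of Guichard and Wienhard, which generalizes Lusztig's totally positive semigroup. Flamm, Tholozan, Wang, and Zhang conjectured that there is a number $N$, depending only on $G$ and $\Theta$, such that every flag is transverse to some member of every positive $N$-tuple. In this paper, we prove this conjecture for all positive structures and over all real closed fields. When $G$ is simple we can take $N=|\Theta|\cdot 8^h$, where $h$ is the Coxeter number of the restricted Weyl group. The proof resembles a sign-variational method which Karp, Williams, and Zhang developed for the amplituhedron. We factor an arbitrary flag into `dominoes', and bound the effect of each domino on the number of failures of transversality.
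\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\noindent Lusztig \cite{Lus} extended the classical theory of totally positive matrices to all split real reductive groups. Fock and Goncharov \cite{FG} used his positive semigroup to define \emph{positive tuples} of flags, which play the role of cyclically ordered tuples of points on a circle. Guichard and Wienhard \cite{GW} then found a more general notion, that of a \emph{$\Theta$-positive structure} on a real semisimple Lie group $G$, where $\Theta$ is a set of simple restricted roots. Such a structure determines positive tuples in the flag variety $\F_\Theta=G/P_\Theta$ (see Section~\ref{sec:background}). These tuples are the basis of the theory of positive representations of surface groups \cite{GLW}.

The flags in a positive tuple are pairwise transverse. It is much less clear how the tuple can be situated relative to one further flag, on which no positivity is imposed. In their study of positive representations over real closed fields, Flamm, Tholozan, Wang, and Zhang \cite{FTWZ} isolated the following property.

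\begin{defn}\label{def:PG}
We say that $\F_\Theta$ satisfies the \emph{$\PG_N$-condition} if for every positive $N$-tuple $(x_1,\dots,x_N)$ in $\F_\Theta$ and every $y\in\F_\Theta$, there is an $i$ such that $y$ is transverse to $x_i$.
\end{defn}

For $G=\SL_2(\R)$, the flag variety is a circle and $\PG_2$ holds trivially. For $G=\SL_n(\R)$, the condition is a statement about sign variation. The osculating flags of a convex curve in $\R^n$ form positive tuples. They fail to be transverse to $y$ precisely at the zeros of certain Wronskians $W_1,\dots,W_{n-1}$, formed from $1,\dots,n-1$ linear functions on the curve. The function $W_1$ has at most $n-1$ zeros, which is the continuous form of a theorem of Gantmakher and Krein \cite{GK}. The \emph{Grassmann convexity conjecture} of B.~Shapiro and M.~Shapiro \cite{SS} predicts the bound $k(n-k)$ for $W_k$. Saldanha, Shapiro, and Shapiro proved this when $k=2$ \cite{SSS1}, and later obtained a finite explicit bound for every $k$ and $n$ \cite{SSS2}.

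\begin{conj}[\cite{FTWZ}]\label{conj:main}
For every $\Theta$-positive structure, there exists $N$ such that $\F_\Theta$ satisfies the $\PG_N$-condition.
\end{conj}

Flamm, Tholozan, Wang, and Zhang verify Conjecture~\ref{conj:main} for $\SL_n(\R)$, and also in the Hermitian case, where the Maslov cocycle is available. They further show that the condition can be pulled back along positive embeddings of flag varieties. We know of no earlier proof which covers the groups $\SO(p,q)$ in general, the split groups of types $D$, $E$, and $F$, or the nonsplit groups of restricted type $F_4$.

In this paper, we prove Conjecture~\ref{conj:main} by a single argument which applies to all positive structures.

\begin{thm}\label{thm:main}
Let $G$ be a simple real Lie group with a $\Theta$-positive structure, and let $h$ be the Coxeter number of its restricted Weyl group. Then for any positive tuple in $\F_\Theta$ and any $y\in\F_\Theta$, fewer than $|\Theta|\cdot 8^h$ members of the tuple fail to be transverse to $y$.
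\end{thm}

The extension to semisimple groups and to real closed fields is Corollary~\ref{cor:general}. We make no claim that the constant is close to optimal; see Problem~\ref{prob:sharp}.

Our approach has a parallel in the work of Karp, Williams, and Zhang on the amplituhedron \cite[Sections 4 and 11]{KWZ}. They control the sign variation of a vector by writing it as a short sum of \emph{dominoes}, which are vectors supported on two adjacent coordinates, and bounding how many sign changes each domino can add. We borrow their terminology for flags. The variation of a flag is the number of times it fails to be transverse to a fixed positive curve, and a domino is a group element attached to one simple root. The Bruhat decomposition expresses any flag as a short product of dominoes. Our main lemma (Lemma~\ref{lem:domino}) says that multiplying by one domino takes variation $m$ to variation at most $2m+1$.

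As a warmup, in Section~\ref{sec:warmup} we carry this out for $\SL_n(\R)$, where the main lemma comes from a classical identity for Wronskians. The same identity underlies the reproduction procedure of Mukhin and Varchenko \cite{MV}, in which the flag is also changed one simple root at a time. In Section~\ref{sec:curves} we pass from positive tuples to positive curves. In Section~\ref{sec:domino} we prove the main lemma, with the identity replaced by a monotonicity property of invariant cones. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and give some consequences in Section~\ref{sec:consequences}.

\section{Background on positivity in flag varieties}\label{sec:background}

\noindent Until Section~\ref{sec:consequences}, $G$ denotes a connected noncompact simple real Lie group with finite center, and $\fg$ denotes its Lie algebra. Fix a Cartan subspace $\fa$, with restricted root system $\Sigma$, root spaces $\fg_\beta$, simple roots $\Delta$, and Weyl group $W$. We identify $\Delta$ with the set of nodes of the Dynkin diagram. Recall that this diagram is a tree in which every node has at most three neighbors, and that the support of every root is connected.

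\subsection{Parabolic subgroups}

For $\Psi\subseteq\Delta$, let $\fu_\Psi$ be the sum of the $\fg_\beta$ over the positive roots $\beta$ which are not in the span of $\Delta\setminus\Psi$. Let $U_\Psi:=\exp(\fu_\Psi)$, and define $U_\Psi^-$ similarly using negative roots. Let $L_\Psi$ be the centralizer of $\fa_\Psi:=\bigcap_{\beta\in\Delta\setminus\Psi}\ker(\beta)$, and let $L_\Psi^\circ$ be its identity component. We set
$$
P_\Psi:=L_\Psi U_\Psi,\qquad P_\Psi^-:=L_\Psi U_\Psi^-,\qquad \Omega_\Psi:=P_\Psi P_\Psi^-.
$$
We write $B:=P_\Delta$ and $B^-:=P_\Delta^-$, and we abbreviate a subscript $\{\alpha\}$ to $\alpha$ in $P_\alpha$ and $\Omega_\alpha$. For $\alpha\in\Delta$, let $R_\alpha:=\exp(\fg_\alpha\oplus\fg_{2\alpha})$, and let $\dot s_\alpha\in G$ represent the simple reflection $s_\alpha$.

We will use the following standard facts about the Bruhat decomposition \cite{BT}, \cite[Chapter VII]{Kna}.

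\begin{prop}\label{prop:bruhat}
Let $\Psi\subseteq\Delta$ and $\alpha\in\Delta$.

\textup{(i)} The set $\Omega_\Psi$ is open, and multiplication $U_\Psi\times L_\Psi\times U_\Psi^-\to\Omega_\Psi$ is a diffeomorphism. We have $\Omega_\Psi=\bigcap_{\beta\in\Psi}\Omega_\beta$. The parabolic subgroups $gP_\Psi g^{-1}$ and $g'P_\Psi^-g'^{-1}$ are opposite if and only if $g^{-1}g'\in\Omega_\Psi$.

\textup{(ii)} We have $U_\Delta=U_{\Delta\setminus\{\alpha\}}R_\alpha$, and $\dot s_\alpha$ normalizes $U_{\Delta\setminus\{\alpha\}}$. Both $R_\alpha$ and $\dot s_\alpha$ lie in $P_\beta$ for every $\beta\in\Delta\setminus\{\alpha\}$.

\textup{(iii)} If $r\in R_\alpha$ and $r\neq1$, then $\dot s_\alpha^{-1}r\in BB^-$.

\textup{(iv)} We have $G=\bigsqcup_{w\in W}B\dot wB$. If $w=s_{\alpha_1}\cdots s_{\alpha_\ell}$ is a reduced word, then $B\dot wB=R_{\alpha_1}\dot s_{\alpha_1}\cdots R_{\alpha_\ell}\dot s_{\alpha_\ell}B$.
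\end{prop}

Part (iii) is the Bruhat decomposition of the rank-one Levi subgroup $L_{\Delta\setminus\{\alpha\}}$.

\subsection{Positive structures}

Fix a nonempty subset $\Theta\subseteq\Delta$. For $\alpha\in\Theta$, let $\fv_\alpha$ be the sum of the $\fg_\beta$ over the roots $\beta$ such that $\beta-\alpha$ lies in the span of $\Delta\setminus\Theta$. The subspace $\fv:=\bigoplus_{\alpha\in\Theta}\fv_\alpha$ generates the Lie algebra $\fu_\Theta$. We call a closed convex cone \emph{proper} if it has nonempty interior and contains no line.

\begin{defn}[\cite{GW}]\label{def:structure}
A \emph{$\Theta$-positive structure} on $G$ is a choice of an $L_\Theta^\circ$-invariant proper cone $c_\alpha\subseteq\fv_\alpha$ for each $\alpha\in\Theta$. We let $U_\Theta^{\ge0}$ be the semigroup generated by the sets $\exp(c_\alpha)$, and we let $U_\Theta^{>0}$ be its interior in $U_\Theta$.
\end{defn}

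Guichard and Wienhard classified these structures.

\begin{thm}[\cite{GW}]\label{thm:classification}
Up to local isomorphism, the pairs $(G,\Theta)$ which admit a $\Theta$-positive structure are the following:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$G$ & $\Sigma$ & $\Theta$\\ \hline
split & any reduced type & $\Delta$\\ \hline
Hermitian of tube type, of rank $r\ge2$ & $C_r$ & the long simple root\\ \hline
$\SO(p,q)$ with $3\le p<q$ & $B_p$ & the long simple roots\\ \hline
a real form of $F_4$, $E_6$, $E_7$, or $E_8$ & $F_4$ & the long simple roots\\ \hline
\end{tabular}
\end{center}
\end{thm}

We only need two features of this list. First, $\Delta\setminus\Theta$ is either empty, or is connected and adjacent to exactly one node of $\Theta$. Second, $\Theta$ is preserved by the opposition involution, so $P_\Theta$ and $P_\Theta^-$ are conjugate. We regard $\F_\Theta$ as the set of conjugates of $P_\Theta$, on which $G$ acts by conjugation. Its elements are called \emph{flags}, and two flags are \emph{transverse} if they are opposite parabolic subgroups.

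\begin{defn}[\cite{GW,GLW}]\label{def:tuple}
A tuple of flags is \emph{positive} if some automorphism of $\fg$ takes it to a tuple of the form
\begin{equation}\label{eq:tuple}
\big(P_\Theta^-,\;\; u_2\cdot P_\Theta^-,\;\; u_2u_3\cdot P_\Theta^-,\;\;\dots,\;\; u_2\cdots u_{N-1}\cdot P_\Theta^-,\;\; P_\Theta\big),
\end{equation}
where $u_2,\dots,u_{N-1}\in U_\Theta^{>0}$.
\end{defn}

Some authors allow only a subgroup of the automorphisms in Definition~\ref{def:tuple}. This does not affect our results, since all automorphisms preserve transversality.

\section{Warmup: Wronskians}\label{sec:warmup}

\noindent In this section we explain the argument for $\SL_n(\R)$ in elementary terms. Nothing here is needed later, but each step has a counterpart in the general proof.

Let $f_1,\dots,f_n$ be smooth functions on a compact interval. Set $W_i:=\Wr(f_1,\dots,f_i)$ and $W_0:=1$, and let $z_i$ be the number of distinct zeros of $W_i$. By a theorem of P\'olya \cite{Pol}, the solution space of a disconjugate differential equation has a basis for which every $z_i$ is zero. We wish to bound the $z_i$ for all other bases of the same space.

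Given $1\le i\le n-1$ and $c\in\R$, consider the move
$$
(f_i,\,f_{i+1})\mapsto(cf_i+f_{i+1},\,-f_i).
$$
When $c>0$, the coefficient vector $(\dots,0,c,1,0,\dots)$ of the new $i$th function is a domino in the sense of \cite{KWZ}. The move fixes $W_j$ for all $j\ne i$. It replaces $W_i$ by $cW_i+\widetilde W_i$, where $\widetilde W_i:=\Wr(f_1,\dots,f_{i-1},f_{i+1})$. Jacobi's identity for Wronskians gives
\begin{equation}\label{eq:jacobi}
\Big(\frac{\widetilde W_i}{W_i}\Big)'=\frac{W_{i-1}W_{i+1}}{W_i^2}.
\end{equation}
Hence $\widetilde W_i/W_i$ is strictly monotone on any interval where $W_{i-1}W_iW_{i+1}$ does not vanish, and it takes the value $-c$ at most once there. The new value of $z_i$ is therefore at most $2(z_{i-1}+z_i+z_{i+1})+1$.

Up to a triangular change of basis, which does not affect the $z_i$, we can reach any basis in $n$ rounds of moves. Each round uses either distinct odd values of $i$ or distinct even values of $i$. A round takes $\max_iz_i$ from $m$ to at most $6m+1$, so every basis satisfies $z_i\le(6^n-1)/5$.

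\begin{eg}
Start with $(1,t,t^2)$ on $[-4,4]$. The moves with $(i,c)=(2,0)$, $(1,-1)$, and $(2,2)$ give
$$
(1,t,t^2)\mapsto(1,t^2,-t)\mapsto(t^2-1,-1,-t)\mapsto(t^2-1,-t-2,1).
$$
The corresponding pairs $(W_1,W_2)$ are $(1,1)$, $(1,2t)$, $(t^2-1,2t)$, and $(t^2-1,\,t^2+4t+1)$. So $(z_1,z_2)$ takes the values $(0,0)$, $(0,1)$, $(2,1)$, and $(2,2)$.
\end{eg}

\section{From positive tuples to positive curves}\label{sec:curves}

\noindent In this section we show that the flags in a positive tuple can be joined by a curve, which will play the role of the convex curve above. Fix a $\Theta$-positive structure on $G$. Let $c_\alpha^\circ$ denote the interior of $c_\alpha$ in $\fv_\alpha$, and let $c^\circ:=\bigoplus_{\alpha\in\Theta}c_\alpha^\circ$, which is an open cone in $\fv$.

\begin{defn}\label{def:curve}
A \emph{positive curve} is a continuous, piecewise smooth map $\Gamma$ from an interval to $U_\Theta$, such that $\Gamma^{-1}\Gamma'$ takes values in $c^\circ$ on each smooth piece.
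\end{defn}

The next lemma is an instance of a familiar argument from control theory, going back to Krener \cite{Kre}.

\begin{lem}\label{lem:product}
Every $u\in U_\Theta^{>0}$ is a finite product of elements of $\exp(c^\circ)$.
\end{lem}

\begin{proof}
Let $S$ be the semigroup generated by $\exp(c^\circ)$. Each $c_\alpha$ lies in the closure of $c^\circ$, so $U_\Theta^{\ge0}$ lies in the closure of $S$.

\begin{claim}
Every neighborhood of the identity in $U_\Theta$ contains a nonempty open subset of $U_\Theta$ which is contained in $S$.
\end{claim}

To see this, define $\mu_j:\fv^j\to U_\Theta$ by $\mu_j(X_1,\dots,X_j):=\exp(X_1)\cdots\exp(X_j)$. Since $\fv$ generates $\fu_\Theta$, the images of the $\mu_j$ cover $U_\Theta$. By Sard's theorem, some $\mu_j$ is a submersion at some point. The group $U_\Theta$ is nilpotent, so $\mu_j$ is polynomial in exponential coordinates, and hence it is a submersion on a dense subset of $\fv^j$. In particular, it is a submersion at points of $(c^\circ)^j$ arbitrarily close to $0$. This proves the claim.

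Since $U_\Theta^{>0}$ is open, the claim gives a nonempty open set $O\subseteq S$ with $uO^{-1}\subseteq U_\Theta^{>0}$. The open set $uO^{-1}$ lies in the closure of $S$, so it meets $S$. Therefore $u\in SO\subseteq S$.
\end{proof}

\begin{cor}\label{cor:curve}
Let $(x_1,\dots,x_N)$ be a tuple of the form \eqref{eq:tuple}. Then there exist a positive curve $\Gamma$ and parameters $t_1<\dots<t_{N-1}$ such that $x_i=\Gamma(t_i)\cdot P_\Theta^-$ for $1\le i\le N-1$.
\end{cor}

\begin{proof}
Use Lemma~\ref{lem:product} to factor each $u_i$, and concatenate the factorizations to obtain a product $\exp(X_1)\cdots\exp(X_j)$ with all $X_a\in c^\circ$. Set $\Gamma(0):=1$ and
$$
\Gamma(a-1+t):=\exp(X_1)\cdots\exp(X_{a-1})\exp(tX_a)\qquad\text{for }1\le a\le j\text{ and }0\le t\le1.
$$
Then $\Gamma^{-1}\Gamma'=X_a$ on the $a$th piece, and $\Gamma$ passes in order through $1$, $u_2$, $u_2u_3$, and so on.
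\end{proof}

\section{Dominoes and variation}\label{sec:domino}

\noindent This section is devoted to the analogue of the estimate which we derived from \eqref{eq:jacobi}. Throughout, we fix a positive curve $\Gamma$, and write $\Gamma^{-1}\Gamma'=\sum_{\beta\in\Theta}X_\beta$, where $X_\beta=X_\beta(t)\in c_\beta^\circ$.

\begin{defn}\label{def:var}
For $g\in G$ and $\Psi\subseteq\Theta$, the \emph{$\Psi$-variation} of $g$ is
$$
\var_\Psi(g):=|\{t:g^{-1}\Gamma(t)\notin\Omega_\Psi\}|\in\{0,1,2,\dots\}\cup\{\infty\}.
$$
We write $\var_\alpha$ for $\var_{\{\alpha\}}$.
\end{defn}

By Proposition~\ref{prop:bruhat}(i), $\var_\Theta(g)$ counts the parameters $t$ for which the flags $g\cdot P_\Theta$ and $\Gamma(t)\cdot P_\Theta^-$ are not transverse. Moreover,
\begin{equation}\label{eq:subadditive}
\var_\alpha(g)\le\var_\Psi(g)\le\sum_{\beta\in\Psi}\var_\beta(g)\qquad\text{for all }\alpha\in\Psi.
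\end{equation}
Note that $\var_\Psi(1)=0$, since $\Gamma(t)\in P_\Psi$. Also, $\var_\Psi(gb)=\var_\Psi(g)$ for all $b\in B$.

\begin{defn}\label{def:domino}
For $\alpha\in\Delta$, an \emph{$\alpha$-domino} is an element of the form $r\dot s_\alpha$, where $r\in R_\alpha$.
\end{defn}

For example, in $\SL_n(\R)$ a domino agrees with the identity matrix except in one diagonal block $\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$. These are the matrices of the moves in Section~\ref{sec:warmup}.

\subsection{Lemmas on cones}

We start with three lemmas which together replace \eqref{eq:jacobi}. For $\alpha\in\Delta$, let $p_\alpha:\fg\to\fg_\alpha$ be the projection along the other weight spaces of $\fa$.

\begin{lem}\label{lem:functional}
Let $\alpha\in\Theta$, and let $c\subseteq\fv_\alpha$ be a proper cone which is invariant under $\exp(\fa)$. Then there is a linear functional $\chi$ on $\fg_\alpha$ such that $\chi\circ p_\alpha$ is positive on the interior of $c$.
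\end{lem}

\begin{proof}
Take $H\in\fa$ on which every simple root is positive. Every root $\beta\neq\alpha$ appearing in $\fv_\alpha$ satisfies $\beta(H)>\alpha(H)$. Therefore
$$
p_\alpha(X)=\lim_{s\to\infty}e^{s\alpha(H)}\Ad(\exp(-sH))X\qquad\text{for all }X\in\fv_\alpha,
$$
and so $p_\alpha(c)\subseteq c\cap\fg_\alpha$. The cone $c\cap\fg_\alpha$ is closed and convex and contains no line. It is nonzero, because $c$ has nonempty interior. Hence we can choose $\chi$ to be positive on $(c\cap\fg_\alpha)\setminus\{0\}$. Then $\chi\circ p_\alpha$ is a nonzero functional on $\fv_\alpha$ which is nonnegative on $c$, so it is positive on the interior of $c$.
\end{proof}

We say that $\Psi\subseteq\Theta$ \emph{surrounds} $\alpha$ if it contains $\alpha$ and all neighbors of $\alpha$ which lie in $\Theta$. For example, $\Theta$ surrounds each of its elements.

\begin{lem}\label{lem:local}
Suppose that $\Psi$ surrounds $\alpha$. Then the weight space of $\fa_\Psi$ containing $\fg_\alpha$ is $\fv_\alpha$, and $c_\alpha$ is invariant under $L_\Psi^\circ$.
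\end{lem}

\begin{proof}
Let $D$ be the connected component of $\alpha$ in $(\Delta\setminus\Theta)\cup\{\alpha\}$. By Theorem~\ref{thm:classification}, either $D=\{\alpha\}$, or $D=(\Delta\setminus\Theta)\cup\{\alpha\}$ and $\alpha$ is the only node of $\Theta$ adjacent to $\Delta\setminus\Theta$. In both cases, any node outside $D$ which is adjacent to $D$ is a neighbor of $\alpha$ in $\Theta$, and hence lies in $\Psi$.

If a root agrees with $\alpha$ on $\fa_\Psi$, then its support is a connected subset of $(\Delta\setminus\Psi)\cup\{\alpha\}$ containing $\alpha$. This support is therefore contained in $D$, which proves the first statement.

Now let $\beta$ be a root of the Lie algebra $\fl_\Psi$ of $L_\Psi$. Its support is a connected subset of $\Delta\setminus\Psi$. So it is either contained in $D\setminus\{\alpha\}$, or is disjoint from $D$ and not adjacent to $D$. In the first case, $\fg_\beta\subseteq\fl_\Theta$. In the second case, $\beta+\beta'$ has disconnected support for every root $\beta'$ appearing in $\fv_\alpha$, so $[\fg_\beta,\fv_\alpha]=0$. Hence $\fl_\Psi$ and $\fl_\Theta$ have the same image in $\mathfrak{gl}(\fv_\alpha)$, and the second statement follows.
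\end{proof}

\begin{lem}\label{lem:chart}
Let $\Psi\subseteq\Theta$ and $g\in G$, and let $J$ be an interval on which $g^{-1}\Gamma(t)\in\Omega_\Psi$. Write
$$
g^{-1}\Gamma(t)=u(t)\,l(t)\,v(t),\qquad u(t)\in U_\Psi,\quad l(t)\in L_\Psi,\quad v(t)\in U_\Psi^-.
$$
Then $u$, $l$, and $v$ are continuous and piecewise smooth on $J$, and
\begin{equation}\label{eq:chart}
u^{-1}u'=\sum_{\beta\in\Psi}\Ad(l)X_\beta.
\end{equation}
\end{lem}

\begin{proof}
The regularity follows from Proposition~\ref{prop:bruhat}(i). Set $q:=lv\in P_\Psi^-$ and $X:=\Gamma^{-1}\Gamma'$. Differentiating $g^{-1}\Gamma=uq$ gives
$$
\Ad(q)X=u^{-1}u'+q'q^{-1}.
$$
So $u^{-1}u'$ is the component of $\Ad(q)X$ in the first summand of $\fg=\fu_\Psi\oplus\fp_\Psi^-$, where $\fp_\Psi^-$ is the Lie algebra of $P_\Psi^-$.

Grade $\fg$ by giving each root space the sum of the coefficients of its root on $\Psi$. Then $\fu_\Psi$ is the part of positive degree, and $\fp_\Psi^-$ is the part of nonpositive degree. The vector $X_\beta$ has degree $1$ if $\beta\in\Psi$, and degree $0$ otherwise. Since $\Ad(v)-1$ strictly lowers degrees, we have $\Ad(v)X\in\sum_{\beta\in\Psi}X_\beta+\fp_\Psi^-$. Since $\Ad(l)$ preserves degrees, we obtain \eqref{eq:chart}.
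\end{proof}

\subsection{Multiplying by one domino}

We can now prove the main lemma.

\begin{lem}\label{lem:domino}
Let $g\in G$, let $\alpha\in\Delta$, and let $d$ be an $\alpha$-domino.

\textup{(i)} If $\Psi\subseteq\Theta$ and $\alpha\notin\Psi$, then $\var_\Psi(gd)=\var_\Psi(g)$.

\textup{(ii)} If $\Psi\subseteq\Theta$ surrounds $\alpha$, then $\var_\Psi(gd)\le2\var_\Psi(g)+1$.
\end{lem}

\begin{proof}
(i) For each $\beta\in\Psi$ we have $d\in P_\beta$ by Proposition~\ref{prop:bruhat}(ii), so $d^{-1}\Omega_\beta=\Omega_\beta$. Hence $d^{-1}\Omega_\Psi=\Omega_\Psi$.

(ii) We may assume that $m:=\var_\Psi(g)$ is finite. Removing the $m$ parameters counted by $\var_\Psi(g)$ leaves at most $m+1$ intervals. Let $J$ be one of them. It suffices to show that $(gd)^{-1}\Gamma(t)\in\Omega_\Psi$ for all but at most one $t\in J$. Take $u,l,v$ as in Lemma~\ref{lem:chart}.

Define $\pi:U_\Delta\to\fg_\alpha$ by $\pi(\exp Y):=p_\alpha(Y)$. Since $\alpha$ is simple, $p_\alpha$ vanishes on $[\fu_\Delta,\fu_\Delta]$. Hence $\pi$ is a homomorphism to the additive group $\fg_\alpha$, and it is trivial on $U_{\Delta\setminus\{\alpha\}}$.

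\begin{claim}
The map $t\mapsto\pi(u(t))$ is injective on $J$.
\end{claim}

Indeed, $\Ad(l)$ preserves every weight space of $\fa_\Psi$. For $\beta\in\Psi\setminus\{\alpha\}$, the vector $X_\beta$ lies in a different weight space from $\fg_\alpha$. So \eqref{eq:chart} gives
$$
\frac{d}{dt}\pi(u(t))=p_\alpha(u^{-1}u')=p_\alpha\big(\Ad(l(t))X_\alpha(t)\big).
$$
Since $J$ is connected, $l(t)$ stays in one coset of $L_\Psi^\circ$. By Lemma~\ref{lem:local}, the set $c:=\Ad(l(t))c_\alpha$ is a proper cone in $\fv_\alpha$ which does not depend on $t$. It is invariant under the normal subgroup $L_\Psi^\circ$ of $L_\Psi$, and in particular under $\exp(\fa)$. Take $\chi$ as in Lemma~\ref{lem:functional} for this cone. Since $\Ad(l(t))X_\alpha(t)$ lies in the interior of $c$, the continuous function $\chi(\pi(u(t)))$ has positive derivative on each smooth piece. It is therefore strictly increasing, which proves the claim.

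Now write $d=r\dot s_\alpha$ with $r\in R_\alpha$. By the claim, we have $\pi(u(t))\ne\pi(r)$ for all but at most one $t\in J$. Fix such a $t$. By Proposition~\ref{prop:bruhat}(ii), we can write $r^{-1}u(t)=u_1r_1$ with $u_1\in U_{\Delta\setminus\{\alpha\}}$ and $r_1\in R_\alpha$. Then $\pi(r_1)=\pi(u(t))-\pi(r)\ne0$, so $r_1\neq1$. We have
$$
(gd)^{-1}\Gamma(t)=\big(\dot s_\alpha^{-1}u_1\dot s_\alpha\big)\,\big(\dot s_\alpha^{-1}r_1\big)\,\big(l(t)v(t)\big).
$$
By Proposition~\ref{prop:bruhat}(ii) and (iii), the three factors lie in $B$, $BB^-$, and $P_\Psi^-$, respectively. Hence their product lies in $\Omega_\Psi$.
\end{proof}

\section{Domino factorizations of flags}\label{sec:proof}

\noindent In this section we prove Theorem~\ref{thm:main}. We keep the positive curve $\Gamma$ from Section~\ref{sec:domino}. The following result already suffices for Conjecture~\ref{conj:main}. It is the counterpart of the fact, used in \cite{KWZ}, that a sum of few dominoes has few sign changes.

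\begin{prop}\label{prop:length}
Let $g\in B\dot wB$, where $w$ has a reduced word in which exactly $j$ letters come from $\Theta$. Then $\var_\Theta(g)\le2^j-1$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:bruhat}(iv), we can write $g=d_1\cdots d_\ell b$, where $b\in B$ and the $d_i$ are dominoes indexed by the letters of the reduced word. We start from $\var_\Theta(1)=0$, and multiply on the right by one domino at a time. By Lemma~\ref{lem:domino} with $\Psi=\Theta$, the quantity $\var_\Theta+1$ at most doubles for each letter in $\Theta$, and is unchanged by the other letters. It is also unchanged by $b$.
\end{proof}

For the classical groups, the exponent $j$ can be quadratic in the rank. To make it linear, we apply many dominoes at once, as in Section~\ref{sec:warmup}.

\begin{prop}\label{prop:coxeter}
For all $g\in G$ and $\alpha\in\Theta$, we have $\var_\alpha(g)\le(8^h-1)/7$.
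\end{prop}

\begin{proof}
Write $\Delta=\Delta_+\sqcup\Delta_-$, where no two nodes in the same part are adjacent. The longest element of $W$ has a reduced word consisting of $h$ blocks, which alternately list all elements of $\Delta_+$ and all elements of $\Delta_-$ \cite[Chapter V, \S6, Exercise 2]{Bou}. By the subword property of Bruhat order, every $w\in W$ has a reduced word which is a subword of this one. Hence Proposition~\ref{prop:bruhat}(iv) lets us write
$$
g=D_1\cdots D_hb,
$$
where $b\in B$, and each $D_j$ is a (possibly empty) product of dominoes for distinct, pairwise nonadjacent nodes. Let
$$
a_j:=\max_{\beta\in\Theta}\var_\beta(D_1\cdots D_j),
$$
so that $a_0=0$. We claim that $a_j\le8a_{j-1}+1$.

Multiply $D_1\cdots D_{j-1}$ by the dominoes of $D_j$ one at a time, and fix $\alpha\in\Theta$. By Lemma~\ref{lem:domino}(i), $\var_\alpha$ can change only when we multiply by an $\alpha$-domino, which happens at most once. Suppose that it happens, and let $\Psi$ consist of $\alpha$ and its neighbors in $\Theta$, so that $|\Psi|\le4$. No earlier domino of $D_j$ is indexed by a node of $\Psi$. Hence just before this step, we still have $\var_\beta\le a_{j-1}$ for all $\beta\in\Psi$. By \eqref{eq:subadditive} and Lemma~\ref{lem:domino}(ii), just after this step we have $\var_\alpha\le2\cdot4a_{j-1}+1$.

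This proves the claim, and so $a_h\le1+8+\dots+8^{h-1}=(8^h-1)/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x_1,\dots,x_N)$ be a positive tuple, and let $y\in\F_\Theta$. After applying an automorphism to the tuple and to $y$, we may assume that the tuple has the form \eqref{eq:tuple}. Take $\Gamma$ as in Corollary~\ref{cor:curve}, and write $y=g\cdot P_\Theta$. At most $\var_\Theta(g)$ of the flags $x_1,\dots,x_{N-1}$ fail to be transverse to $y$. Allowing also for $x_N$, and using \eqref{eq:subadditive} and Proposition~\ref{prop:coxeter}, the number of failures is at most
$$
|\Theta|\cdot\frac{8^h-1}{7}+1<|\Theta|\cdot8^h.\qedhere
$$
\end{proof}

\section{Consequences and an open problem}\label{sec:consequences}

\noindent We first state Conjecture~\ref{conj:main} in full generality. A positive structure on a semisimple group consists of a positive structure on each simple factor which meets $\Theta$. The positive $N$-tuples and the transverse pairs form semialgebraic sets, which we may take to be defined over the real algebraic numbers. Over a real closed field, positivity and transversality are defined by extending these sets.

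\begin{cor}\label{cor:general}
Let $G$ be semisimple with a $\Theta$-positive structure. Let $\Theta_1,\dots,\Theta_s$ be the nonempty intersections of $\Theta$ with the simple factors, and let $h_1,\dots,h_s$ be the Coxeter numbers of these factors. Then over every real closed field, $\F_\Theta$ satisfies the $\PG_N$-condition for $N=\sum_{i=1}^s|\Theta_i|\cdot8^{h_i}$.
\end{cor}

\begin{proof}
We have $\F_\Theta=\F_{\Theta_1}\times\dots\times\F_{\Theta_s}$. A positive tuple projects to a positive tuple in each factor, and two flags are transverse if and only if all their projections are transverse. So over $\R$, the result follows by adding the bounds of Theorem~\ref{thm:main}. For fixed $N$, the $\PG_N$-condition is a first-order sentence over the real algebraic numbers. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR}, it holds over every real closed field.
\end{proof}

In particular, suppose that every finite subset of $\Lambda\subseteq\F_\Theta$ can be ordered so as to form a positive tuple. (The image of the boundary map of a $\Theta$-positive representation \cite{GLW} has this property.) Then every flag is transverse to all but fewer than $N$ points of $\Lambda$, with $N$ as in Corollary~\ref{cor:general}.

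Our proof also shows that a positive curve remains piecewise positive in every affine chart of the flag variety.

\begin{cor}\label{cor:arcs}
Let $G$ be simple, let $\Gamma$ be a positive curve, and let $g\in G$. Then we can remove fewer than $|\Theta|\cdot8^h$ parameters so that on each remaining interval,
$$
g^{-1}\Gamma(t)\cdot P_\Theta^-=u(t)\cdot P_\Theta^-,
$$
where $u$ is a positive curve for some $\Theta$-positive structure on $G$.
\end{cor}

\begin{proof}
Remove the parameters counted by $\var_\Theta(g)$, whose number is bounded by \eqref{eq:subadditive} and Proposition~\ref{prop:coxeter}. On each remaining interval, apply Lemma~\ref{lem:chart} with $\Psi=\Theta$. The cones $\Ad(l(t))c_\alpha$ do not depend on $t$, and they form a $\Theta$-positive structure. By \eqref{eq:chart}, the curve $u$ is positive for this structure.
\end{proof}

Finally, we turn to the size of the bound. Suppose that $G$ is split and $\Theta=\Delta$. Let $\omega_\alpha$ be the fundamental weight of $\alpha$, and let $2\rho^\vee$ be the sum of the positive coroots. For the curve $\Gamma(t)=\exp(tX)$ with $X\in c^\circ$, the parameters counted by $\var_\alpha(g)$ are the real zeros of a polynomial of degree at most $\langle\omega_\alpha,2\rho^\vee\rangle$. For $\SL_n(\R)$ and the $k$th simple root this degree is $k(n-k)$, the number in the Grassmann convexity conjecture. Our argument does not approach this bound, since Lemma~\ref{lem:domino} allows a new failure of transversality in every interval.

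\begin{prob}\label{prob:sharp}
For split groups of types $D$, $E$, and $F$, do we have $\var_\alpha(g)\le\langle\omega_\alpha,2\rho^\vee\rangle$ for all positive curves? For $\SO(p,q)$, is the least $N$ in the $\PG_N$-condition bounded by a polynomial in $p$?
\end{prob}

\end{document}
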